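\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\gs}{\Gamma(\sigma)^{\mathrm{gp}}}
\newcommand{\gsds}{\gs\backslash D_{\sigma}}
\newcommand{\torsor}{E_{\sigma}\to\gsds}
\newcommand{\toric}{\mathrm{toric}}
\newcommand{\torus}{\mathrm{torus}}
\DeclareMathOperator{\im}{Im}

\title[The torsor over moduli of log Hodge structures]{On the torsor over the moduli spaces\\ of log Hodge structures:\\ an elementary proof of triviality}
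\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kato--Usui partial compactification attached to a nilpotent cone is the base of a torsor under a vector group. By a theorem of Hayama, this torsor is (A) trivial if the period domain is Hermitian symmetric, and (B) non-trivial for a rank one degeneration of mirror quintic type. We give short proofs of both statements. For (A) we construct a trivialization, for every nilpotent cone, by linear algebra. For (B) we use two rational curves and no boundary point.
\end{abstract}

\maketitle

\section{Introduction}

Consider a variation of polarized Hodge structure with unipotent monodromy over a product of punctured disks. The logarithms of the monodromies generate a cone $\sigma$, and the period map takes values in a quotient $\gs\backslash D$ of a period domain. Kato and Usui \cite{KU} extend the period map by adjoining nilpotent orbits to this quotient. The resulting space $\gsds$ classifies polarized log Hodge structures, and it receives its geometric structure from a $\sigma_{\CC}$-torsor
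\[
\torsor .
\]
Hayama \cite{H1} asked whether this torsor is trivial in two situations:
\begin{enumerate}
\item[(A)] the domain $D$ is Hermitian symmetric and $\sigma$ is arbitrary;
\item[(B)] the weight is $3$, the Hodge numbers are $(1,1,1,1)$, and $\sigma$ is generated by an operator of rank one.
\end{enumerate}

\subsection*{Main result}
We reprove his answers \cite[Theorem 5.6 and Proposition 5.8]{H1}.
\begin{itemize}
\item Under (A) the torsor has a global section (Theorem \ref{thmA}).
\item Under (B) it has none (Proposition \ref{propB}).
\end{itemize}

The proof of the first statement in \cite{H1} has two stages. For a cone attached to a rational boundary component, $D$ is realized as a Siegel domain of the third kind and $\gsds$ is identified with a toroidal partial compactification. The passage to general cones then uses admissible fans, the compactness theorem of \cite{AMRT}, and the completeness criterion \cite[12.6.4]{KU}. The sequel \cite{H2} quotes the statement from \cite{H1}.

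We use none of these tools. For each non-zero subspace of $\sigma_{\RR}$ we find one normalized period on which that subspace acts by non-trivial translations. Induction on the dimension assembles these periods into a trivialization. The period is supplied by Lemma \ref{key}, which rests on Engel's theorem and on the existence of an eigenvector of a real symmetric matrix. The argument does not ask whether $\sigma$ has a nilpotent orbit. This matters, because triviality imposes a condition even when $D_{\sigma}=D$ (Lemma \ref{reduction}(2)).

The proofs of the second statement in \cite{H1,H2} follow a section along a nilpotent orbit to the boundary. The shorter one, \cite[Theorem 3.4]{H2}, also invokes a theorem of \cite{FHW} on holomorphic functions on flag domains. We observe that the obstruction is already present in $D$: a section yields a holomorphic function which the monodromy shifts by a non-zero constant. Two rational curves rule this out.

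Several ingredients are borrowed. The plan of trivializing the action on the set $B(\sigma)=\exp(\sigma_{\CC})D$ of \cite{CCK} is Hayama's \cite[Lemma 5.1]{H1}. So is the family of rational curves through a common point in \S\ref{secB}; see \cite[\S 5.2]{H1} and \cite[\S 4.1]{H2}. Our periods are classical tube domain coordinates, and formula \eqref{glue} is the usual slice construction for an action of the additive group. Complexified unipotent actions on bounded homogeneous domains have also been studied by Miebach \cite{M}, in connection with Stein quotients.

\section{Period domains}

Fix a lattice $H_{\ZZ}$, a weight $w$, Hodge numbers $h^{j,w-j}$, and a non-degenerate $(-1)^w$-symmetric rational form $\langle\;,\;\rangle$. Put $H=H_{\ZZ}\otimes\RR$, and let $G$ be the isometry group of $H$, with Lie algebra $\fg$. Thus
\[
\langle Nx,y\rangle=-\langle x,Ny\rangle\qquad(N\in\fg,\ x,y\in H).
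\]
The compact dual $\check D$ is the manifold of decreasing filtrations $F$ of $H_{\CC}$ with $\dim F^j/F^{j+1}=h^{j,w-j}$ and $\langle F^j,F^{w-j+1}\rangle=0$. The period domain $D\subset\check D$ is the open set on which $H_{\CC}$ is the direct sum of the spaces $H^{j,k}=F^j\cap\overline{F^k}$ $(j+k=w)$ and $i^{j-k}\langle v,\bar v\rangle>0$ for $0\ne v\in H^{j,k}$.

Let $F^p$ be the smallest non-zero step of the filtration, and put $r=\dim F^p$. We disregard the case $2p=w$, in which $D$ is a point and $\fg$ has no non-zero nilpotent operator. The domain $D$ is \emph{Hermitian symmetric} if its isotropy groups are maximal compact in $G$ up to finite index. In that case one of the following holds.
\begin{enumerate}
\item[(A1)] $w$ is odd and $\dim H=2r$.
\item[(A2)] $w$ is even, $r=1$, and for $F\in D$ the form is definite on the orthogonal complement of the real plane $P_F=H\cap(F^p\oplus\overline{F^p})$.
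\end{enumerate}
Indeed, the maximal compact subgroup at $F$ is the centralizer of the Weil operator. The eigenspace of the Weil operator containing $F^p$ is the standard representation of $U(n)$ if $w$ is odd, and of $SO(n)$ if $w$ is even, and this group must preserve $F^p$. For odd $w$, it follows that $F^p$ is the whole eigenspace. For even $w$, it is a proper subspace, so $n=2$ and $P_F^{\perp}$ is the other eigenspace. In the list of \cite[\S 2]{H1}, type (1) falls under (A1), and types (2) and (3) fall under (A2).

\begin{lem}\label{transversal}
Assume {\rm (A1)} or {\rm (A2)}. If $I\subset H$ is an isotropic subspace of dimension $r$, then $H_{\CC}=F^p\oplus I_{\CC}^{\perp}$ for every $F\in D$.
\end{lem}

\begin{proof}
The dimensions are complementary, so we check that the intersection is zero. Under (A1) we have $I^{\perp}=I$. A vector $v\in F^p\cap I_{\CC}$ satisfies $\langle v,\bar v\rangle=0$, and so $v=0$. Under (A2), if the line $F^p$ lay in $I_{\CC}^{\perp}$, the isotropic line $I$ would lie in the definite space $P_F^{\perp}$.
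\end{proof}

\section{Moduli spaces of log Hodge structures and the torsor}

\subsection{The construction of Kato and Usui}
A \emph{nilpotent cone} $\sigma\subset\fg$ is a strongly convex cone generated by finitely many commuting rational nilpotent operators $N_j$. Its real and complex spans are denoted by $\sigma_{\RR}$ and $\sigma_{\CC}$. A \emph{$\sigma$-nilpotent orbit} is a set $\exp(\sigma_{\CC})F\subset\check D$ such that $N_jF^k\subset F^{k-1}$ for all $j,k$, and $\exp(i\sum y_jN_j)F\in D$ for all $y_j\gg0$. The set $D_{\sigma}$ consists of the pairs formed by a face $\tau$ of $\sigma$ and a $\tau$-nilpotent orbit.

Let $\Gamma$ be a subgroup of $G_{\ZZ}$ such that $\sigma$ is generated by the logarithms of the elements of $\Gamma(\sigma)=\Gamma\cap\exp(\sigma)$. The toric variety $\toric_{\sigma}=\operatorname{Spec}(\CC[\Gamma(\sigma)^{\vee}])_{\mathrm{an}}$ has the torus $\torus_{\sigma}=\CC^*\otimes\gs$, and the homomorphism
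\[
\mathbf e:\sigma_{\CC}\to\torus_{\sigma},\qquad t\log\gamma\mapsto e^{2\pi it}\otimes\gamma
\]
is surjective with kernel $\log\gs$. Every $q\in\toric_{\sigma}$ has the form $\mathbf e(z)x_{\tau}$, where $x_{\tau}$ is the distinguished point of a face $\tau$; in particular $x_{\{0\}}=1$. In this notation,
\[
E_{\sigma}=\{(q,F)\in\toric_{\sigma}\times\check D\mid \exp(\tau_{\CC})\exp(z)F\text{ is a $\tau$-nilpotent orbit}\},
\]
and the map $\torsor$ sends $(q,F)$ to the class of this orbit.

The set $E_{\sigma}$ carries the strong topology. This is the finest topology for which every holomorphic map from an analytic space to $\toric_{\sigma}\times\check D$ with image in $E_{\sigma}$ is continuous as a map to $E_{\sigma}$. The structure sheaf and the log structure are pulled back from $\toric_{\sigma}\times\check D$, and $\gsds$ has the quotient structure. From \cite{KU} we need only the fact that gives the question its meaning.

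\begin{thm}[{\cite[Theorem A]{KU}}]
With the action
\[
a\cdot(q,F)=(\mathbf e(a)q,\exp(-a)F)\qquad(a\in\sigma_{\CC}),
\]
the map $\torsor$ is a $\sigma_{\CC}$-torsor of logarithmic manifolds.
\end{thm}

\subsection{Equivariant functions}
The set $B(\sigma)=\exp(\sigma_{\CC})D$ is open in $\check D$. We consider the equation
\begin{equation}\label{equiv}
f(\exp(a)F)=f(F)+a .
\end{equation}

\begin{lem}\label{reduction}
Let $D$ be any period domain.
\begin{enumerate}
\item If a holomorphic map $f:B(\sigma)\to\sigma_{\CC}$ satisfies \eqref{equiv} for all $a\in\sigma_{\CC}$, then the torsor is trivial.
\item If the torsor is trivial, then some holomorphic map $f:D\to\sigma_{\CC}$ satisfies \eqref{equiv} for all $a\in\log\gs$.
\end{enumerate}
\end{lem}

\begin{proof}
A morphism of torsors is an isomorphism. Hence the torsor is trivial if and only if there is a $\sigma_{\CC}$-equivariant morphism $\psi:E_{\sigma}\to\sigma_{\CC}$.

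(1) Every nilpotent orbit meets $D$, so the projection $E_{\sigma}\to\check D$ is a morphism into $B(\sigma)$. Take $\psi(q,F)=-f(F)$.

(2) The morphism $\iota:D\to E_{\sigma}$, $F\mapsto(1,F)$, satisfies $\iota(\exp(a)F)=(-a)\cdot\iota(F)$ whenever $\mathbf e(a)=1$. Take $f=-\psi\circ\iota$.
\end{proof}

\section{Commuting nilpotent operators}

Call a subspace of $H$ \emph{stable} if $\sigma$ maps it into itself. We use Engel's theorem in the following form: commuting nilpotent operators on a non-zero finite-dimensional space kill a common non-zero vector, and dually their images lie in a common hyperplane. For subspaces $\fb\subset\sigma_{\RR}$ and $M\subset H$, we write $\fb M$ for the span of the vectors $Nx$ with $N\in\fb$ and $x\in M$.

\begin{lem}\label{key}
Assume {\rm (A1)} or {\rm (A2)}, and let $\fb$ be a non-zero subspace of $\sigma_{\RR}$. Then there are a stable isotropic subspace $I\subset H$ of dimension $r$ and vectors $x,y\in H$ such that
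\[
\fb x\subset I,\qquad \fb y\subset I^{\perp},\qquad \langle\fb x,y\rangle\ne0 .
\]
\end{lem}

\begin{proof}
\emph{Case} (A1). Let $M$ be minimal among the stable subspaces with $\langle\fb M,M\rangle\ne0$; the space $H$ has this property. Choose a hyperplane $M'\subset M$ containing $\sigma_{\RR}M$. It is stable, so $\langle\fb M',M'\rangle=0$.

Let $N,N'\in\fb$. The form $(u,v)\mapsto\langle Nu,N'v\rangle$ on $M$ is alternating, because $N$ and $N'$ commute. It vanishes on $M'\times M$, because $N'M\subset M'$. So it descends to the line $M/M'$, and is zero. Thus the stable subspace $\fb M$ is isotropic.

Let $I$ be a maximal stable isotropic subspace containing $\fb M$. Then $I=I^{\perp}$, since a non-zero vector of $I^{\perp}/I$ killed by $\sigma$ would enlarge $I$. Take any $x,y\in M$ with $\langle\fb x,y\rangle\ne0$.

\emph{Case} (A2). It suffices to find $x$ such that $I=\fb x$ is a line killed by $\sigma$. For then $I\subset\fb H\subset I^{\perp}$, and we may take any $y\notin I^{\perp}$.

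Apply Engel's theorem to the quotient of $H$ by the common kernel of $\fb$. It gives $x_0$ such that $Z=\fb x_0$ is non-zero and killed by $\sigma$. Again $Z\subset\fb H\subset Z^{\perp}$, so $Z$ is isotropic. An isotropic subspace meets $P_F^{\perp}$ trivially, and so has dimension at most $2$. If $Z$ is a line, we are done.

Suppose that $Z$ is a plane. Then $Z^{\perp}/Z$ is definite. A skew nilpotent operator on a definite space is zero, so $\fb Z^{\perp}\subset Z$. Let $u,v\in H$ represent a basis of $H/Z^{\perp}$, and define bilinear forms on $\fb$ by
\[
Q(N,N')=\langle Nu,N'u\rangle,\qquad R(N,N')=\langle Nu,N'v\rangle .
\]
They are symmetric, because $\fb$ is commutative. Both descend to $\fb/\fn$, where $\fn=\{N\in\fb\mid Nu\in Z\}$, and $Q$ is definite there. Moreover $\fn\ne\fb$, since $\langle Z,x_0\rangle=\langle\fb x_0,x_0\rangle=0$ while $\langle\fb u,x_0\rangle=\langle u,Z\rangle\ne0$.

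By the spectral theorem there are $N_0\in\fb\setminus\fn$ and $\lambda\in\RR$ with $R(N_0,\cdot)=\lambda Q(N_0,\cdot)$. Put $x=N_0u\in Z^{\perp}$. Then
\[
\fb x\subset Z,\qquad \langle\fb x,v-\lambda u\rangle=0,\qquad \langle N_0x,u\rangle=-Q(N_0,N_0)\ne0 .
\]
As $v-\lambda u\notin Z^{\perp}$, the space $\fb x$ is a line in $Z$, as required.
\end{proof}

\section{Main result}

\subsection{The case (A): triviality}
Assume (A1) or (A2), and let $\sigma$ be any nilpotent cone.

\begin{prop}\label{slice}
For every subspace $\fb\subset\sigma_{\RR}$ there is a holomorphic map $f:B(\sigma)\to\fb_{\CC}$ which satisfies \eqref{equiv} for all $a\in\fb_{\CC}$.
\end{prop}

\begin{proof}
We use induction on $\dim\fb$, starting with $f=0$ for $\fb=0$. For $\fb\ne0$, take $I,x,y$ as in Lemma \ref{key}, and put $\ell(a)=\langle ax,y\rangle$ for $a\in\fb_{\CC}$.

The group $\exp(\sigma_{\CC})$ preserves $I_{\CC}^{\perp}$, so the decomposition $H_{\CC}=F^p\oplus I_{\CC}^{\perp}$ of Lemma \ref{transversal} holds for all $F\in B(\sigma)$. Hence $F^p$ meets the affine space $y+I_{\CC}^{\perp}$ in a single vector $\omega(F)$, which depends holomorphically on $F$. Define the normalized period
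\[
\varphi(F)=-\langle x,\omega(F)\rangle .
\]
Let $a\in\fb_{\CC}$. Since $ay\in I_{\CC}^{\perp}$, the operators $\exp(ta)$ preserve $y+I_{\CC}^{\perp}$, and therefore $\omega(\exp(ta)F)=\exp(ta)\omega(F)$. Since $ax\in I_{\CC}$, we get
\[
\frac{d}{dt}\varphi(\exp(ta)F)=\langle ax,\omega(\exp(ta)F)\rangle=\langle ax,y\rangle .
\]
Thus $\varphi(\exp(a)F)=\varphi(F)+\ell(a)$.

Choose $N\in\fb$ with $\ell(N)=1$. Let $g:B(\sigma)\to\fc_{\CC}$ be the map given by induction for $\fc=\fb\cap\ker\ell$, and put
\begin{equation}\label{glue}
f(F)=\varphi(F)N+g\bigl(\exp(-\varphi(F)N)F\bigr).
\end{equation}
Replace $F$ by $\exp(tN+c)F$, where $t\in\CC$ and $c\in\fc_{\CC}$. Then $\varphi(F)$ increases by $t$, and the argument of $g$ is moved by $\exp(c)$. So $f(F)$ increases by $tN+c$.
\end{proof}

Taking $\fb=\sigma_{\RR}$ and applying Lemma \ref{reduction}(1), we obtain the main theorem.

\begin{thm}\label{thmA}
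If the period domain $D$ is Hermitian symmetric, then the torsor $\torsor$ is trivial for every nilpotent cone $\sigma$.
\end{thm}

\begin{exm}
Let $w=1$, and let $H$ have a basis $e_1,\dots,e_4$ whose only non-zero pairings, up to order, are
\begin{equation}\label{basis}
\langle e_3,e_1\rangle=\langle e_4,e_2\rangle=1 .
\end{equation}
Let $\sigma=\RR_{\ge0}N$, where
\[
Ne_1=0,\quad Ne_2=\varepsilon e_1,\quad Ne_3=-\varepsilon e_4,\quad Ne_4=e_2\qquad(\varepsilon=0\text{ or }1).
\]
For $\varepsilon=0$ this is the cone of a nodal degeneration of curves of genus two. For $\varepsilon=1$ we have $N^2\ne0$, and there is no $\sigma$-nilpotent orbit. In both cases we can take $I=\RR e_1+\RR e_2$ and $y=-x=e_4$. In terms of the period matrix $(z_{jk})$ we find $\omega(F)=z_{12}e_1+z_{22}e_2+e_4$ and $f(F)=z_{22}N$. The equation $z_{22}=0$ therefore cuts out a section in $E_{\sigma}$.
\end{exm}

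\subsection{The case (B): non-triviality}\label{secB}
Now let $w=3$ and $h^{3,0}=h^{2,1}=h^{1,2}=h^{0,3}=1$, so that $\dim H=4$. Consider the Hermitian form $\eta(z)=-i\langle z,\bar z\rangle$. If $\alpha,\beta\in H_{\CC}$ satisfy
\begin{equation}\label{flag}
\langle\alpha,\beta\rangle=0,\qquad \eta(\alpha)>0>\eta(\beta),
\end{equation}
then $F^3=\CC\alpha$, $F^2=\CC\alpha+\CC\beta$, $F^1=\alpha^{\perp}$ define a point $F(\alpha,\beta)$ of $D$. Indeed, after subtracting a multiple of $\alpha$ from $\beta$, the vectors $\alpha,\beta,\bar\beta,\bar\alpha$ form an $\eta$-orthogonal basis with signs $+,-,+,-$.

\begin{prop}\label{propB}
If $\sigma$ contains a rational operator $N$ of rank one, then the torsor $\torsor$ is not trivial.
\end{prop}

\begin{proof}
After scaling, we may assume that $N\in\log\gs$. Choose a real basis as in \eqref{basis}, with $e_1$ spanning the image of $N$. Then $N$ kills $e_1,e_2,e_4$, and $Ne_3=ce_1$ with $c\in\RR$. Put $u(z)=ze_1+e_3$ and $v(z)=ze_2+e_4$, so that
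\[
\langle u(z),u(z')\rangle=\langle v(z),v(z')\rangle=z'-z,\qquad \langle u(z),v(z')\rangle=0 .
\]
In particular $\eta(u(z))=\eta(v(z))=-2\im z$. For $\im z>0$, the two vectors in
\[
C_z[s:t]=F\bigl(s\,u(-i)+t\,v(-i),\ 2it\,u(z)-(z+i)s\,v(i)\bigr)
\]
therefore satisfy \eqref{flag}, and $C_z$ is a holomorphic map $\PP^1\to D$.

The point $C_z[1:0]=F(u(-i),v(i))$ does not depend on $z$. So every holomorphic map $f:D\to\sigma_{\CC}$ takes one and the same value on all these curves. On the other hand $C_z[0:1]=F(v(-i),u(z))$, whence $\exp(N)C_i[0:1]=C_{i+c}[0:1]$. Thus \eqref{equiv} fails for $a=N$, and Lemma \ref{reduction}(2) gives the result.
\end{proof}

\begin{rem}
By Lemma \ref{reduction}(2), the torsor is non-trivial for every $\sigma\ne\{0\}$ as soon as a component of $D$ has only constant holomorphic functions. This is the property used in \cite[Theorem 3.4]{H2}, but it is slightly stronger than the hypothesis stated there, that $D$ is not Hermitian symmetric. For example, the domain of weight $4$ with Hodge numbers $(1,2,0,2,1)$ has the isotropy group $U(1)\times U(2)$, which is not maximal compact in $O(2,4)$. It nevertheless satisfies (A2), so all its torsors are trivial by Proposition \ref{slice} and Lemma \ref{reduction}(1).
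\end{rem}

\end{document}
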